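\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumptions}[equation]{Assumptions}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\fr}[1]{\langle #1\rangle}
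\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\qgr}{\operatorname{qgr-}}
\newcommand{\Qgr}{\operatorname{Qgr-}}
\newcommand{\gr}{\operatorname{gr-}}
\newcommand{\sHom}{\mathcal H\mathit{om}}
\newcommand{\sTor}{\mathcal T\mathit{or}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[Na\"\i ve blowups along subschemes]{Na\"\i ve Noncommutative Blowing Up along Subschemes of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety with an automorphism $\sigma$, and let $Z\subset X$ be a subscheme of codimension at least two that meets each $\sigma$-orbit only finitely often. We study the na\"\i ve blowup algebra $R=R(X,Z,\LL,\sigma)$, previously understood when $\dim Z=0$, and prove:
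\begin{enumerate}
\item The bimodule algebra underlying $R$ is noetherian exactly when certain sets of associated points are finite. Critical transversality of $Z$ is not enough.
\item In that case $R$ is noetherian for every $\sigma$-ample $\LL$. It is not strongly noetherian and it fails $\chi_2$.
\item The cohomological dimension of $\Qgr R$ is then $\dim X$, as is its global dimension when $X$ is smooth.
\item These results apply to every subscheme of $\PP^d$ of codimension at least two, for generic $\sigma$.
\end{enumerate}
The third statement was conjectured by Keeler, Rogalski and Stafford when $Z$ is a point.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Na\"\i ve blowups are a basic source of noetherian graded algebras whose geometry departs from the commutative pattern. Their centres have so far been finite sets of points, possibly nonreduced. Here we develop the theory for centres of any dimension.

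Let $X$ be a projective variety of dimension $d$ over an algebraically closed field $k$, with an automorphism $\sigma$ and an invertible sheaf $\LL$. Let $Z\subsetneq X$ be a closed subscheme with ideal sheaf $\I$. Write $\F^\sigma=\sigma^*\F$, so that $\I^{\sigma^i}$ defines $Z_i=\sigma^{-i}(Z)$, and put
\[
\I_n=\I\,\I^\sigma\cdots\I^{\sigma^{n-1}},\qquad
\LL_n=\LL\otimes\LL^\sigma\otimes\cdots\otimes\LL^{\sigma^{n-1}}.
\]
The twisted Rees algebra $\R=\bigoplus_{n\ge0}(\I_n\otimes\LL_n)_{\sigma^n}$ is a bimodule algebra, and its ring of sections
\[
R=R(X,Z,\LL,\sigma)=\bigoplus_{n\geq0}\HH^0(X,\I_n\otimes\LL_n)
\]
is the \emph{na\"\i ve blowup algebra} of $X$ along $Z$.

Building on Rogalski's examples \cite{Ro}, Keeler, Rogalski and Stafford \cite{KRS} analysed $R$ when $Z$ is a point with critically dense orbit and $\LL$ is very ample and $\sigma$-ample. Rogalski and Stafford \cite{RS} then allowed any zero-dimensional $Z$ with critically dense orbits and any $\sigma$-ample $\LL$. Theirs is the most general form of the theorem known to us; Sierra \cite{Si2} treats a wider class of algebras on surfaces. These arguments use that the $Z_i$ are finite sets which rarely meet, and that sections can be produced by separating points. Neither is available when $\dim Z>0$. The following conditions will take the place of critical density.

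\begin{definition}\label{def}
The subscheme $Z$ is
\begin{enumerate}
\item \emph{wandering} if each point of $X$ lies on only finitely many $Z_i$, $i\in\ZZ$;
\item \emph{right saturating} if $\bigcup_{n\ge0}\Ass(\OO_Y\otimes\I_n)$ is finite for each subvariety $Y\subseteq X$;
\item \emph{right independent} if for each coherent sheaf $\F$ there is an integer $m(\F)$ such that $\F\Lt\OO_{Z_{i_1}}\Lt\cdots\Lt\OO_{Z_{i_s}}$ has no higher homology whenever $m(\F)\le i_1<\dots<i_s$.
\end{enumerate}
The left-hand versions are obtained by replacing $\sigma$ with $\sigma^{-1}$. Without a side, \emph{saturating} and \emph{independent} mean that both versions hold.
\end{definition}

In characteristic zero, $Z$ is wandering exactly when it contains no periodic subvariety, by \cite{BGT1}. Independent subschemes are wandering and saturating (Lemma~\ref{indep}), and a point with critically dense orbit is clearly independent.

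\begin{theorem}\label{main}
Let $Z$ be a nonempty wandering subscheme of $X$ with $\codim Z\geq 2$. Then $\R$ is noetherian if and only if $Z$ is saturating. If this holds and $\LL$ is any $\sigma$-ample invertible sheaf then, on both sides:
\begin{enumerate}
\item $R$ is noetherian, and $\qgr R\simeq\qgr\R$ does not depend on $\LL$.
\item $R$ is not strongly noetherian.
\item The simple objects of $\qgr R$ correspond bijectively to the closed points of $X$.
\item If $R$ is generated in degree one, these objects are the images of the point modules. No scheme locally of finite type parametrizes the point modules, either in $\gr R$ or in $\qgr R$.
\item $\Qgr R$ has cohomological dimension exactly $d$. Its global dimension is $d$ if $X$ is smooth, and is infinite otherwise.
\item Some object of $\qgr R$ has infinite dimensional $\HH^1$, and $R$ fails $\chi_2$.
\item If $Z$ is independent then $R$ satisfies $\chi_1$. If also $\Hom(\I,\OO_Z)\ne0$, then $\dim_k\HH^1(\pi R)=\infty$.
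\end{enumerate}
\end{theorem}

On projective space the hypotheses place no restriction on $Z$ other than its codimension. An element of an algebraic group is \emph{generic over} a subfield $k_0\subset k$ if it lies in no proper closed subset defined over $k_0$.

\begin{theorem}\label{proj}
Let $Z\subset\PP^d$ be any nonempty closed subscheme of codimension at least two, defined over $k_0\subset k$, and let $\sigma\in\PGL_{d+1}(k)$ be generic over $k_0$. Then $Z$ is independent and $\Hom(\I,\OO_Z)\neq0$. Thus all of Theorem~\ref{main} applies to $R(\PP^d,Z,\OO(a),\sigma)$ for every $a\ge1$.
\end{theorem}

In particular this holds for very general $\sigma$ when $k$ is uncountable. The characteristic is arbitrary in both theorems.

The noetherian criterion is Theorem~\ref{noeth}. Part~1 of Theorem~\ref{main} is Theorem~\ref{ample}, part~3 is Corollary~\ref{simple}, and part~5 is Theorem~\ref{dims}. Parts~6 and~7 are proved in Section~\ref{sec-chi}, and parts~2 and~4 in Section~\ref{sec-flat}. Theorem~\ref{proj} follows from a criterion for toric varieties in Section~\ref{sec-ex}.

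Let us compare these statements with earlier ones. Theorem~\ref{main} contains \cite[Theorem~1.1]{KRS}. For zero-dimensional $Z$ our saturating condition agrees with that of \cite{RS}, from which we take the name, since both characterize when $\R$ is noetherian. An extra hypothesis in part~7 is unavoidable, as $\chi_1$ can already fail when $\dim Z=0$ \cite{RS}. Part~5 sharpens the known results even for a point. There, \cite[Section~8]{KRS} bounds the cohomological dimension between $d-1$ and $d$ and, for smooth $X$, the global dimension between $d$ and $d+1$, and conjectures that both equal $d$.

Sierra \cite{Si1} introduced a higher dimensional form of critical density in her work on idealizers. Two subschemes are \emph{homologically transverse} if the higher $\sTor$ sheaves of their structure sheaves vanish. The family $\{Z_i\}$ is \emph{critically transverse} if each subscheme is homologically transverse to almost all $Z_i$. One would expect this condition to govern na\"\i ve blowups too. It does not: in Example~\ref{lines} two skew lines in $\PP^3$ satisfy it and $R$ is not noetherian. Our criterion is closer in spirit to Brodmann's theorem \cite{Br} on the associated primes of powers of an ideal.

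The main difficulty is part~1, because $\LL$ need bear no relation to the degrees of the equations of $Z$. We show that, on each periodic subvariety, the sheaves $\I_n$ have sections whose degree is arbitrarily small relative to $n$. We then move their base loci by $\sigma$ and induct on periodic subvarieties.

Two things are not proved here. We do not treat centres that fail to wander. Also, the necessity of the saturating condition is established for $\R$ but not, in general, for $R$; see Question~\ref{q}.

\section{Definitions and background material}

Points of $X$ are scheme points unless called closed, and subvarieties are closed and integral. For $m\le n$ put $\I_{m,n}=\I^{\sigma^m}\cdots\I^{\sigma^{n-1}}$.

By a \emph{module} we mean a sequence $\M=(\M_n)_{n\in\ZZ}$ of quasicoherent sheaves with associative, unital multiplications $\M_m\otimes\I_{m,n}\to\M_n$. Twisting $\M_n$ by $\LL_n$ identifies modules with graded right $\R$-modules, for any choice of $\LL$ \cite[Proposition~3.5]{KRS}. The associated graded $R$-module is $\bigoplus\HH^0(\M_n\otimes\LL_n)$.

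For a sheaf $\F$, let $\F\fr m$ be the module with $\F\fr m_n=\F\otimes\I_{m,n}$ for $n\geq m$, and zero for $n<m$. Then $\Hom(\F\fr m,\M)=\Hom(\F,\M_m)$, and $\OO_X\fr0$ corresponds to $\R$. A module is \emph{coherent} if it is a quotient of a finite sum of modules $\F\fr m$ with $\F$ coherent. In that case $\M_{\ge m}$ is a quotient of $\M_m\fr m$ for all large $m$. Tensoring with an invertible sheaf is an autoequivalence, and so is the \emph{shift} $\M\mapsto(\M_{n-1}^\sigma)_n$, which sends $\F\fr m$ to $\F^\sigma\fr{m+1}$. We put $\Ass\M=\bigcup_n\Ass\M_n$, and say that $\M$ is \emph{supported on} $Y$ if every $\M_n$ is.

The algebra $\R$ is \emph{right noetherian} if all coherent modules are noetherian (compare \cite[Proposition~2.10]{KRS}). Factoring out direct limits of bounded modules gives $\Qgr\R$, with quotient functor $\pi$ and subcategory of noetherian objects $\qgr\R$. The same notation is used for $R$. The opposite algebra of $\R$ is built in the same way from $(X,\sigma(Z),\LL^{\sigma^{-1}},\sigma^{-1})$ \cite[Lemma~2.9]{KRS}, so we only prove right-hand statements.

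We write $\HH^i(\N)=\Ext^i_{\Qgr R}(\pi R,\N)$. The \emph{cohomological dimension} is the supremum of those $i$ with $\HH^i\neq0$. The condition $\chi_j$ of \cite{AZ} asks that $\Ext^i_R(k,N)$ be finite dimensional for $i\le j$ and $N\in\gr R$. The ring $R$ is \emph{strongly noetherian} if $R\otimes_kC$ is noetherian for every commutative noetherian $k$-algebra $C$.

A sequence of coherent sheaves $\{\G_n\}$ is \emph{ample} if, for each coherent $\F$ and $n\gg0$, the sheaf $\F\otimes\G_n$ is globally generated and has no higher cohomology. The sheaf $\LL$ is \emph{$\sigma$-ample} if $\{\LL_n\}$ is ample.

\begin{theorem}[{\cite[Theorem~5.2]{VB}, \cite[Theorem~2.12]{KRS}}]\label{vdb}
If $\R$ is right noetherian and $\{\I_n\otimes\LL_n\}$ is ample, then $R$ is right noetherian and taking sections gives an equivalence $\qgr\R\simeq\qgr R$.
\end{theorem}

For Cartier divisors with rational coefficients, $D\le D'$ means that $D'-D$ is nef. We write $D_n=D+D^\sigma+\dots+D^{\sigma^{n-1}}$ and $\LL=\OO_X(L)$. Two further results will be used repeatedly.

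\begin{theorem}\label{tools}
\begin{enumerate}
\item {\rm\cite[Theorems~1.2 and 1.3, Proposition~2.3]{Ke}} Suppose that $\LL$ is $\sigma$-ample. Then some $L_b$ is ample. If $D$ is ample, $D'$ is arbitrary and $r\ne0$, then $\sum_{j=0}^{n-1}D^{\sigma^{rj}}\ge D'$ for $n\gg0$.
\item {\rm\cite{Fj}} If $\F$ is coherent and $H$ is ample, there is $\mu$ such that $\HH^i(\F(A))=0$ for all $i>0$ and all divisors $A\ge\mu H$.
\end{enumerate}
\end{theorem}

\section{Rees bimodule algebras}

We first decide when $\R$ is noetherian. This needs no assumption on the codimension.

\begin{theorem}\label{noeth}
For a wandering subscheme $Z$ the following are equivalent.
\begin{enumerate}
\item $\R$ is right noetherian.
\item $\Ass\M$ is finite for every coherent module $\M$.
\item $Z$ is right saturating.
\item For each subvariety $Y$, the set $\Ass\OO_Y\fr m$ is finite for arbitrarily large $m$.
\end{enumerate}
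\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By noetherian induction, assume that $\M\ne0$ and that (2) holds for its proper quotients. Choose $x\in\Ass\M$ with minimal closure $W$. The sections killed by $\I_W$ form a nonzero submodule $\N$ with $\Ass\N=\{x\}$. Hence $\Ass\M\subseteq\{x\}\cup\Ass\M/\N$ is finite.

(2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(4) follows by shifting.

(4)$\Rightarrow$(1). We show, by noetherian induction on closed sets $Y$, that every coherent module $\M$ supported on $Y$ is noetherian. For $m\gg0$ the tail $\M_{\ge m}$ is a quotient of $\M_m\fr m$, and $\M/\M_{\geq m}$ is noetherian. The sheaf $\M_m$ has a finite filtration with factors $\OO_W(a)$, for subvarieties $W\subseteq Y$. As $\F\mapsto\F\fr m$ is right exact, we may assume that $Y$ is a subvariety and $\M=\OO_Y\fr m$. We may take $m$ such that $\Ass\M$ is finite and the generic point $\eta$ of $Y$ lies on no $Z_i$ with $i\ge m$.

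Let $\T\subseteq\M$ consist of the sections that vanish at $\eta$, and let $\K$ be the ideal sheaf of the closure $Y'\subsetneq Y$ of $\Ass\M\smallsetminus\{\eta\}$. Choose $n_0\geq m$ such that no point of $\Ass\M$ lies on a $Z_i$ with $i\ge n_0$. Each $\T_n$ is supported on $Y'$, so the Artin--Rees lemma gives $a$ with $\K^a\M_n\cap\T_n=0$ for $n\le n_0$. For $n>n_0$, the sheaves $\M_n$ and $\M_{n_0}$ agree at every point of $\Ass\M$. Thus $\K^a\M_n\cap\T_n$ vanishes at all associated points of $\M_n$, and is again zero. So $\T$ embeds in $\M/\K^a\M$, which is noetherian by induction.

The terms of $\M/\T$ are the ideal sheaves $\I_{m,n}\OO_Y$. Hence every proper quotient of $\M/\T$ has a tail supported on a proper closed subset of $Y$, and is noetherian by induction. Therefore $\M/\T$ and $\M$ are noetherian.
\end{proof}

For a finite set $S\subset\ZZ$, write $\I_S=\prod_{i\in S}\I^{\sigma^i}$.

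\begin{lemma}\label{indep}
Let $Z$ be right independent. Then $\I_S$ is the derived tensor product of its factors. If $S\subseteq S'$ lie in $[m(\F),\infty)$, then $\F\Lt\I_S=\F\otimes\I_S$, and $\F\otimes\I_{S'}\to\F\otimes\I_S$ is injective. An independent subscheme is wandering and saturating.
\end{lemma}

\begin{proof}
Suppose that $\G$ and $\G\Lt\OO_{Z_i}$ are sheaves. Then $\G\Lt\I^{\sigma^i}$ is a sheaf, namely the kernel of $\G\to\G\otimes\OO_{Z_i}$. Starting from Definition~\ref{def}(3), we may thus replace the factors $\OO_{Z_i}$ by $\I^{\sigma^i}$ one at a time, always obtaining sheaves. Taking $\F=\OO_X$ and shifting gives the first assertion, and the second follows.

If $x\in Z_i$ is closed then $\sTor_1(k(x),\OO_{Z_i})\ne0$, so an independent $Z$ wanders. For $m\ge m(\OO_Y)$ the terms of $\OO_Y\fr m$ embed in $\OO_Y$, so Theorem~\ref{noeth}(4) holds.
\end{proof}

\begin{assumptions}\label{ass}
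From here to the end of Section~\ref{sec-flat}, $Z$ is nonempty, wandering and saturating, $\codim Z\ge2$, and $\LL$ is $\sigma$-ample.
\end{assumptions}

\begin{lemma}\label{geom}
\begin{enumerate}
\item If $Y$ is a subvariety, then $Y\cap Z_i$ is empty or of codimension at least two in $Y$ for $i\gg0$. If $Y$ is periodic, this holds for all $i$.
\item $\bigcup_{i\ge0}Z_i$ is dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $m$ with $Y\not\subseteq Z_i$ for $i\geq m$. If the first claim fails then, as $Z$ wanders, infinitely many codimension one points $w$ of $Y$ lie on some $Z_i$ with $i\geq m$. Choose one, $w\in Z_i$, such that $\OO_{Y,w}$ is a discrete valuation ring and $w\notin\Ass\OO_Y\fr m$. Then $\OO_Y\otimes\I_{m,i+1}$ is free of rank one at $w$. By Nakayama's lemma the proper ideal $(\I_{m,i+1})_w$ is principal, contradicting $\codim Z\ge2$. The second claim follows by applying powers of $\sigma$.

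(2) Otherwise the closure $W$ of this union is proper, and for some $c$ we have $0\neq\I_W^c\subseteq\I^{\sigma^i}$ for all $i\ge0$. Let $z$ be the generic point of a component of $Z$ of largest dimension, lying on exactly $b$ of the $Z_j$. Put $\K=\I_W^{bc}$. For $0\le i<n$, the stalk of $\I_n$ at $\sigma^{-i}(z)$ contains that of $\K$ and is primary to the maximal ideal. So at this point $\K/\K\I_n$ is a nonzero finite length submodule of $(\OO_X/\K)\otimes\I_n$. The infinitely many points $\sigma^{-i}(z)$ therefore lie in $\Ass(\OO_X/\K)\fr0$, contradicting Theorem~\ref{noeth}.
\end{proof}

\section{Ampleness}

\begin{theorem}\label{ample}
Under Assumptions~\ref{ass}, the sequence $\{\I_n\otimes\LL_n\}$ is ample. Consequently $R$ is noetherian and $\qgr R\simeq\qgr\R$.
\end{theorem}

Fix an ample divisor $H$ such that $\I(H)$ is globally generated. Then so is each $\I_n(H_n)$. We must replace $H_n$ by the possibly much smaller $L_n$, and we begin at the generic point of a periodic subvariety.

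\begin{lemma}\label{section}
Let $Y$ be a periodic subvariety, $\varepsilon>0$ rational and $b\ge1$. There exist a multiple $N>0$ of $b$ with $\sigma^N(Y)=Y$, a nef divisor $A\le\varepsilon H_N$, and a section of $(\OO_Y\otimes\I_N)(A)$ that generates this sheaf at the generic point of $Y$.
\end{lemma}

\begin{proof}
Let $e=\dim Y$. Choose a multiple $q$ of $b$ such that $\tau=\sigma^q$ preserves $Y$ and $2H\le\varepsilon H_q$. The sheaves
\[
\M_n=\I_{q,n}\OO_Y/\I_{0,n}\OO_Y\qquad(n\ge q)
\]
form a coherent module, whose support has dimension at most $e-2$ by Lemma~\ref{geom}. (It is zero if $e\le1$.) Choose $n_0\geq q$ such that no point of $\Ass\M$ lies on a $Z_i$ with $i\ge n_0$. For $n\geq n_0$, the map $\M_n\to\M_{n_0}$ induced by inclusion is bijective at every associated point of $\M_n$, so it is injective. Thus every $\M_n$ embeds in the single sheaf $\G=\bigoplus_{n=q}^{n_0}\M_n$.

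Take all intersection numbers on $Y$. There is a constant $C$ such that, for $\mu$ large and all divisors $E\ge\mu H$,
\begin{equation}\label{rr}
h^0(\G(E))\le C\,E^{e-2}H^2,\qquad h^0(\OO_Y(E))\ge\Bigl(\frac1{e!}-\frac C\mu\Bigr)E^e.
\end{equation}
Indeed, $h^0=\chi$ for both sheaves by Theorem~\ref{tools}(2). Riemann--Roch \cite[\S18.3]{Fu} writes each Euler characteristic as $\sum_jE^j\cdot\gamma_j/j!$ for fixed rational $j$-cycles $\gamma_j$ on $Y$. For $\G$ only $j\le e-2$ occurs, while for $\OO_Y$ we have $\gamma_e=[Y]$. Each $j$-dimensional subvariety of $Y$ is a component of a proper intersection of $Y$ with $e-j$ members of some $|cH|$. So $|E^j\cdot\gamma_j|$ is at most a constant times $E^jH^{e-j}$, and \eqref{rr} follows from $E\geq\mu H$.

Fix a large $\mu$ with $2C/\mu<1/e!$. Put $N=tq$ and $E=\sum_{j=0}^{t-1}H^{\tau^j}$, so that $2E\le\varepsilon H_N$. For $0\le j<t$, the sum $E^{\tau^{-j}}$ contains at least $t/2$ consecutive terms of $H+H^{\tau}+\cdots$ or of $H+H^{\tau^{-1}}+\cdots$, starting with $H$. By Theorem~\ref{tools}(1), for large $t$ we therefore have $E\ge\mu H^{\tau^j}$ for all such $j$. The ideals $\I_{jq,N}\OO_Y$ filter $\OO_Y/\I_N\OO_Y$ with factors $(\M_{N-jq})^{\tau^j}\subseteq\G^{\tau^j}$. Hence
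\[
h^0\bigl((\OO_Y/\I_N\OO_Y)(E)\bigr)\le C\sum_jE^{e-2}(H^{\tau^j})^2\le\frac C\mu\sum_jE^{e-1}H^{\tau^j}=\frac C\mu E^e<h^0(\OO_Y(E)).
\]
So $(\I_N\OO_Y)(E)$ has a nonzero section $s$. Multiplication gives a well-defined map $\I_N\OO_Y\otimes\I_N\OO_Y\to\I_N/\I_Y\I_N=\OO_Y\otimes\I_N$, which is bijective at the generic point of $Y$. The image of $s\otimes s$ is the required section, with $A=2E$.
\end{proof}

The next lemma is a weighted form of the principle that an orbit seldom visits a closed set unless that set has a periodic part; compare \cite{BGT2}.

\begin{lemma}\label{visits}
Let $\rho$ be a positive power of $\sigma$ preserving a subvariety $Y$. Let $D$ be ample, $B\subsetneq Y$ closed and $\varepsilon>0$ rational. There is a closed set $Y'\subsetneq Y$ with $\rho(Y')=Y'$ such that, for all large $u$ and all $x\in Y\smallsetminus Y'$,
\[
\sum_{0\le j<u,\ \rho^j(x)\in B}D^{\rho^j}\ \le\ \varepsilon\sum_{0\le j<u}D^{\rho^j}.
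\]
\end{lemma}

\begin{proof}
We use noetherian induction on $B$, for all $\varepsilon$ at once. Adding the inequalities for the components, we may take $B$ irreducible. If $B$ is periodic, let $Y'$ be its $\rho$-orbit.

Otherwise choose $g\geq1$ with $D\le\frac\varepsilon2\sum_{j=0}^gD^{\rho^{\pm j}}$ for both signs. The set $B'=\bigcup_{a=1}^{2g}B\cap\rho^{-a}(B)$ is properly contained in $B$. Induction provides $Y'$ such that the visits to $B'$ contribute at most half of the right side. The times $j$ with $\rho^j(x)\in B\smallsetminus B'$ are more than $2g$ apart. For $u>2g$, each is an endpoint of an interval of $g+1$ integers in $[0,u)$, and these intervals are disjoint. By the choice of $g$, these times also contribute at most half of the right side.
\end{proof}

\begin{proposition}\label{generate}
Let $Y$ be a periodic subvariety. There exist $N>0$ with $\sigma^N(Y)=Y$, a finite union $Y'\subsetneq Y$ of periodic subvarieties, finitely many ample divisors $D^{(a)}$, and a map
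\[
\textstyle\bigoplus_a\OO_Y(D^{(a)}-L_N)\longrightarrow\OO_Y\otimes\I_N
\]
that is surjective outside $Y'$. Moreover $\sigma^N(Y')=Y'$.
\end{proposition}

\begin{proof}
Choose $b$ with $L_b$ ample, and then $\varepsilon>0$ with $L_b-2\varepsilon H_b$ ample. Let $N_0$, $A$ and the section $s$ be given by Lemma~\ref{section}, and let $B\subsetneq Y$ be the locus where $s$ fails to generate. Apply Lemma~\ref{visits} with $\rho=\sigma^{N_0}$ and $D=H_{N_0}$ to get $Y'$ and $u$. Put $N=uN_0$.

Call $S\subseteq[0,u)$ \emph{small} if $\sum_{j\in S}D^{\rho^j}\le\varepsilon H_N$. For small $S$ put
\[
A_S=\sum_{j\in S}D^{\rho^j}+\sum_{j\notin S}A^{\rho^j}\ \le\ 2\varepsilon H_N.
\]
Since $b$ divides $N$, the divisor $L_N-A_S$ is ample. Multiply the sections $s^{\rho^j}$, for $j\notin S$, by arbitrary sections of the globally generated sheaves $\I_{N_0}(D)^{\rho^j}$, for $j\in S$. The products are sections of $(\OO_Y\otimes\I_N)(A_S)$. They generate it at every $x\in Y$ such that $\rho^j(x)\notin B$ for all $j\notin S$. By Lemma~\ref{visits}, each $x\in Y\smallsetminus Y'$ has this property for some small $S$. So we may take the $D^{(a)}$ to be the divisors $L_N-A_S$, suitably repeated.
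\end{proof}

\begin{proof}[Proof of Theorem~\ref{ample}]
Call a coherent module $\M$ \emph{$i$-good} if there is $n_0$ such that $\HH^j(\M_n(L_n+P))=0$ for all $j\ge i$, all $n\ge n_0$ and all nef divisors $P$. This property depends only on a tail of $\M$ and is preserved by extensions. We prove, by induction on the dimension of a periodic subvariety $Y$, that all coherent modules supported on $Y$ are $1$-good.

Take $N$, $Y'$ and $D^{(a)}$ from Proposition~\ref{generate}, and a rational $c>0$ with $cH\le D^{(a)}$ for all $a$. A coherent module supported on $Y'$ has a finite filtration whose factors are supported on components of $Y'$, so it is $1$-good. Every coherent module is $(d+1)$-good. We may thus assume that all coherent modules supported on $Y$ are $(i+1)$-good, where $i\geq1$, and must show that they are $i$-good. The long exact cohomology sequences give:

\smallskip
$(*)$ \emph{Let $\M'\to\M$ be a map of coherent modules supported on $Y$ whose cokernel has a tail supported on $Y'$. For all large $n$ and all nef $P$, the map $\HH^i(\M'_n(L_n+P))\to\HH^i(\M_n(L_n+P))$ is onto.}
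\smallskip

Proposition~\ref{generate} supplies such a map
\begin{equation}\label{phi}
\textstyle\bigoplus_a\OO_Y(D^{(a)}-L_N)\fr N\longrightarrow\OO_Y\fr0.
\end{equation}
Write $\Phi(n,P)=\HH^i((\OO_Y\otimes\I_n)(L_n+P))$. Apply $(*)$ to \eqref{phi} and pull back the source by $\sigma^{-N}$. We get $n_1\ge N$ such that, for $n\ge n_1$ and nef $P$, the space $\Phi(n,P)$ is a quotient of
\[
\textstyle\bigoplus_a\Phi\bigl(n-N,\,(P+D^{(a)})^{\sigma^{-N}}\bigr).
\]
Repeat this $t$ times, until $n_1-N\le n-tN<n_1$. Then $\Phi(n,P)$ is a quotient of a sum of spaces $\Phi(n-tN,P')$ with $P'\ge c\sum_{j=1}^tH^{\sigma^{-jN}}$. Only finitely many values of $n-tN$ occur, so by Theorem~\ref{tools} these spaces vanish once $n$, and hence $t$, is large. Thus $\OO_Y\fr0$ is $i$-good.

By shifting, $\OO_Y(Q)\fr{tN}$ is $i$-good whenever its \emph{weight} $Q+L_{tN}$ is nef; here $t\geq0$. For arbitrary $Q$, a shift and twist of \eqref{phi} is a map to $\OO_Y(Q)\fr{tN}$ to which $(*)$ applies. Its source is a sum of modules $\OO_Y(Q')\fr{(t+1)N}$, whose weights exceed the original weight by the divisors $(D^{(a)})^{\sigma^{tN}}$. By Theorem~\ref{tools}(1), all weights become nef after finitely many such steps. So $\OO_Y(Q)\fr{tN}$ is $i$-good for every $Q$.

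Finally, a coherent module supported on $Y$ has a finite filtration by modules killed by $\I_Y$. Each of those has a tail that is a quotient of a finite sum of modules $\OO_Y(Q)\fr{tN}$, so it is $i$-good by $(*)$. This completes both inductions.

Taking $Y=X$ shows that $\F\otimes\I_n\otimes\LL_n$ has no higher cohomology for any coherent $\F$ and $n\gg0$. Applied to $\F(-1),\dots,\F(-d)$ for a very ample $\OO(1)$, this shows that it is also $0$-regular, hence globally generated. Now use Theorems~\ref{noeth} and~\ref{vdb}.
\end{proof}

The equivalence extends to the locally noetherian categories $\Qgr R$ and $\Qgr\R$, which we identify from now on.

\section{$\R$-modules and their stalks}

The category $\Qgr\R$ can be studied one point of $X$ at a time. Given $x\in X$ and a module $\M$, multiplication gives maps $(\M_n)_x\to(\M_{n+1})_x$ for all large $n$, because $x\notin Z_n$. Put
\[
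\M_{\infty,x}=\varinjlim_n(\M_n)_x.
\]
This defines an exact functor from $\Qgr\R$ to $\OO_{X,x}$-modules. If $\M$ is coherent the transition maps are eventually surjective, and hence eventually bijective. We write $J_{m,x}=\OO_X\fr m_{\infty,x}$; this is the stalk of $\I_{m,n}$ for $n\gg0$.

For coherent $\M$ and arbitrary $\N$, define
\[
\sHom(\M,\N)=\varinjlim_n\bigl(U\mapsto\Hom(\M_{\ge n}|_U,\N|_U)\bigr).
\]
Each $\M_{\ge n}$ has a finite presentation by modules $\OO_X(Q)\fr m$, and the sheaf of maps from such a module to $\N$ is $\N_m(-Q)$. So $\sHom(\M,\N)$ is quasicoherent, it commutes with direct sums in $\N$, and
\begin{equation}\label{shom}
\begin{aligned}
\HH^0(X,\sHom(\M,\N))&=\Hom_{\Qgr\R}(\pi\M,\pi\N),\\
\sHom(\M,\N)_x&=\Hom_{\OO_{X,x}}(\M_{\infty,x},\N_{\infty,x}).
\end{aligned}
\end{equation}
In particular it depends only on $\pi\N$.

Any quasicoherent sheaf $\F$ gives a \emph{constant} module, with every term $\F$ and with $\I_{m,n}$ acting through $\OO_X$. For a closed point $x$, let $\widetilde x$ be the image of the constant module $k(x)$.

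\begin{corollary}\label{simple}
The $\widetilde x$ are pairwise nonisomorphic and are precisely the simple objects of $\qgr\R$.
\end{corollary}

\begin{proof}
They are simple because $x\notin Z_n$ for $n\gg0$, and their stalks distinguish them. If $\M$ is coherent and $\pi\M\ne0$, the supports of the $\M_n$ eventually decrease to a nonempty closed set. For a closed point $x$ of that set, $\M_{\infty,x}$ maps onto $k(x)$. By \eqref{shom} there is a nonzero map $\pi\M\to\widetilde x$.
\end{proof}

\begin{proposition}\label{ss}
For coherent $\M$ and $\N\in\Qgr\R$ there is a spectral sequence
\[
\HH^p(X,\E^q)\Longrightarrow\Ext^{p+q}_{\Qgr\R}(\pi\M,\N),
\]
where $\E^q$ is quasicoherent with stalks $\Ext^q_{\OO_{X,x}}(\M_{\infty,x},\N_{\infty,x})$.
\end{proposition}

\begin{proof}
For $y\in X$, let $E_y$ be the injective hull of $k(y)$ over $\OO_{X,y}$, pushed forward to $X$. Let $E(y)\in\Qgr\R$ be the image of the constant module $E_y$. The sheaf $\sHom(\M,E(y))$ has sections $\Hom(\M_{\infty,y},E_y)$ over open sets containing $y$, and no nonzero sections over other open sets. So it is flasque. Moreover $\Hom(-,E(y))$ is exact on noetherian objects, whence $E(y)$ is injective. The stalks of $E(y)$ are injective too.

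Let $\M'$ be any coherent module. For each of the finitely many $x\in\Ass\M'$, embed $\M'_{\infty,x}$ in a finite sum of modules $E_y$. This gives a map from $\pi\M'$ to a finite sum of objects $E(y)$. Its kernel is $\pi\K$, where $\K\subseteq\M'$ and $\K_n$ vanishes on $\Ass\M'$ for $n\gg0$. Thus $\pi\K=0$.

In a locally noetherian category, every injective object is a direct sum of injective hulls of noetherian objects \cite{Ga}. So here it is a summand of a direct sum of objects $E(y)$. If $\N\to E^\bullet$ is an injective resolution, then $\sHom(\M,E^\bullet)$ is therefore a complex of flasque quasicoherent sheaves, and each $E^\bullet_{\infty,x}$ is an injective resolution of $\N_{\infty,x}$. By \eqref{shom}, the hypercohomology spectral sequence of this complex is the one required.
\end{proof}

\section{Homological and cohomological dimensions}

Since $Z$ may meet the singular locus of $X$, we need the following lemma. Its use of the singular stratification is modelled on \cite[Lemma~7.7]{Si1}.

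\begin{lemma}\label{perfect}
For $n\gg0$, all stalks of $\I_n$ have finite projective dimension. Hence so does every $J_{m,x}$.
\end{lemma}

\begin{proof}
Let $S$ be a $\sigma$-invariant closed subscheme and $j\ge1$. Resolving $\OO_S$ by vector bundles shows that the sheaves $\T_n=\sTor_j(\OO_S,\I_n)$ form a coherent module. We claim that $\T_n=0$ for $n\gg0$.

If not, some point $y$ lies in $\Ass\T_n$ for infinitely many $n$. Fix such an $n$ with $y\notin Z_i$ for $i\ge n$. As $\T_n$ is nonzero at $y$, this point lies on some $Z_i$, so its orbit is infinite. For $t\ge n$, the point $\sigma^t(y)$ is associated to $\sTor_j(\OO_S,\I_{-t,n-t})$, and near this point $\I_{-t,n-t}=\I_{-t,0}$. Thus $\bigcup_t\Ass\sTor_j(\OO_S,\I_{-t,0})$ is infinite. This contradicts Theorem~\ref{noeth} for $\sigma^{-1}$, and proves the claim.

Apply the claim for $1\le j\le d+1$ to $S_0=X$ and the successive reduced singular loci $S_{a+1}=\operatorname{Sing}S_a$. Each $x\in X$ is a regular point of some $S=S_a$. For $n\gg0$, independently of $x$, change of rings then gives
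\[
\Tor^{\OO_{X,x}}_{d+1}(k(x),(\I_n)_x)=\Tor^{\OO_{S,x}}_{d+1}(k(x),(\OO_S\otimes\I_n)_x)=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{dims}
Under Assumptions~\ref{ass}, $\Qgr R$ has cohomological dimension $d$. Its global dimension is $d$ if $X$ is smooth, and is infinite otherwise.
\end{theorem}

\begin{proof}
Let $\M$ be coherent, and suppose that every $\M_{\infty,x}$ has finite projective dimension. That dimension is at most $\dim\OO_{X,x}$, by the Auslander--Buchsbaum formula. So in Proposition~\ref{ss}, $\E^q$ is a union of coherent sheaves with supports of dimension at most $d-q$. Hence $\HH^p(X,\E^q)=0$ for $p+q>d$, and $\Ext^i(\pi\M,-)=0$ for $i>d$.

By Lemma~\ref{perfect} this applies to $\M=\OO_X\fr0$, so the cohomological dimension is at most $d$. If $X$ is smooth it applies to every coherent $\M$, so by Baer's criterion the global dimension is at most $d$. If $x$ is a singular closed point, Proposition~\ref{ss} gives $\Ext^i(\widetilde x,\widetilde x)=\Ext^i_{\OO_{X,x}}(k,k)\neq0$ for all $i$.

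It remains to show that $\HH^d\ne0$. Choose a divisor $Q$ and $0\ne\xi\in\HH^d(X,\OO_X(Q))$. Represent $\xi$ by an exact sequence of vector bundles
\[
0\to\OO_X(Q)\to V_d\to\cdots\to V_1\to\OO_X\to0.
\]
It is locally split, so it stays exact after applying $\fr0$. This gives a class in $\HH^d(\pi\,\OO_X(Q)\fr0)$.

Suppose this class is zero. Yoneda groups between noetherian objects may be computed in $\qgr\R$, so its vanishing is witnessed by a finite diagram in that category. The diagram can be realized on tails of coherent modules. Evaluating in a large degree $n$ shows that $\xi\otimes\mathrm{id}=0$ in $\Ext^d_X(\I_n,\I_n(Q))$. But $\I_n$ is a perfect complex of rank one for $n\gg0$, so the trace map to $\HH^d(X,\OO_X(Q))$ sends $\xi\otimes\mathrm{id}$ to $\xi$. This is a contradiction.
\end{proof}

\section{The chi conditions}\label{sec-chi}

As in \cite[Section~7]{KRS}, we produce classes in $\HH^1$ by embedding a module in a constant one. In general this has to be done on a suitable subvariety.

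\begin{theorem}\label{chi2}
Under Assumptions~\ref{ass}, some object of $\qgr R$ has infinite dimensional $\HH^1$. Hence $R$ fails $\chi_2$.
\end{theorem}

\begin{proof}
Let $Y$ be minimal among the subvarieties that meet $Z_i$ for infinitely many $i\ge0$. Then $\dim Y\ge2$ by Lemma~\ref{geom}. Apply minimality to the singular locus of $Y$ and to a hyperplane section of $Y$. We obtain $m$ such that, for $i\ge m$, the set $Y\cap Z_i$ is finite and consists of smooth points of $Y$. The union $\Sigma$ of these sets is infinite, because $Z$ wanders.

Let $\C$ be the constant module $\OO_Y$, and let $\M\subset\C$ be the coherent submodule with terms $\I_{m,n}\OO_Y$ for $n\geq m$. For $x\in\Sigma$, the ideal $J_{m,x}\OO_{Y,x}$ is primary to the maximal ideal of a regular local ring of dimension at least two. So $\Hom(J_{m,x},\OO_{Y,x})=\OO_{Y,x}$, and the same is trivially true for $x\notin\Sigma$. Thus $\sHom(\OO_X\fr m,\C)=\OO_Y$, which has a one-dimensional space of sections.

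On the other hand, $\sHom(\OO_X\fr m,\C/\M)$ has nonzero stalk exactly at the closed points in $\Sigma$. Being quasicoherent, it is the direct sum of these stalks, so its space of sections is infinite dimensional. By \eqref{shom} and the long exact sequence, $\Ext^1(\pi\,\OO_X\fr m,\pi\M)$ is infinite dimensional. Shifting gives the first assertion. The second follows because $\chi_2$ makes $\HH^1$ of each noetherian object finite dimensional \cite[Theorem~7.4]{AZ}.
\end{proof}

\begin{theorem}\label{chi1}
Suppose in addition that $Z$ is independent. Then $R$ satisfies $\chi_1$. If $\Hom(\I,\OO_Z)\ne0$, then $\dim_k\HH^1(\pi R)=\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{indep}, $\I$ is a derived tensor factor of $\I_n$. So by Lemma~\ref{perfect} it has finite projective dimension at each point, as does every $\I_S$. Let $J$ be a proper ideal occurring as a stalk of some $\I_S$, in a local ring $\OO$ of $X$. Then $\pd\OO/J\ge2$, as $J$ is not principal. If $F\ne0$ is a finite $\OO$-module with $\Tor_j(F,\OO/J)=0$ for all $j>0$, Auslander's depth formula \cite[Theorem~1.2]{Au} gives
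\begin{equation}\label{depth}
\depth F=\depth F/JF+\pd\OO/J\ge2.
\end{equation}
The same holds at each prime containing $J$ in the support of $F$. Thus $\Ext^i(\OO/J,F)=0$ for $i\le1$, and so
\begin{equation}\label{homJ}
\Hom(J,JF)=\Hom(J,F)=F.
\end{equation}

By \cite[Proposition~3.14]{AZ}, to prove $\chi_1$ it suffices to show that $N_m\to\Hom(\pi R[-m],\pi N)$ is bijective for $N\in\gr R$ and $m\gg0$. The module $R[-m]$ corresponds to $\LL_m^{-1}\fr m$. By \eqref{shom}, it is therefore enough to show, for each coherent $\M$, that
\[
\M_m\to\sHom(\OO_X\fr m,\M)\quad\text{is bijective for }m\gg0.
\]
This property is preserved by extensions and holds for bounded modules. By Lemma~\ref{indep} and \eqref{homJ}, with $F=(\M_m)_x$ and $J=J_{m,x}$, it holds for $\M=\OO_Y(Q)\fr{m_0}$ whenever $m_0\ge m(\OO_Y)$.

By noetherian induction, it remains to embed a module of this form in any unbounded coherent $\M$. Choose $y$ lying in $\Ass\M_n$ for infinitely many $n$, and let $Y$ be its closure. Take such an $n=m_0\geq m(\OO_Y)$, large enough that the stalks at $y$ have stabilized. Some $\OO_Y(Q)$ embeds in $\M_{m_0}$. The induced map $\OO_Y(Q)\fr{m_0}\to\M$ is injective at $y$, which is the only associated point of the source. So it is injective.

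For the last assertion, let $\C$ be the constant module $\OO_X$. By \eqref{shom} and \eqref{homJ}, $\Hom(\pi\,\OO_X\fr0,\pi\C)=k$. So it suffices to find infinitely many linearly independent maps from $\pi\,\OO_X\fr0$ to $\pi(\C/\OO_X\fr0)$. Let $0\ne\theta\in\Hom(\I,\OO_Z)$. For $n>i\ge0$, put $\I'=\I_{0,i}\I_{i+1,n}$. The maps
\[
\I_n=\I^{\sigma^i}\otimes\I'\xrightarrow{\ \theta^{\sigma^i}\otimes1\ }\OO_{Z_i}\otimes\I'=\I'/\I_n\subseteq\OO_X/\I_n
\]
define such a map $\theta_i$, with image supported on $Z_i$. Let $z$ be an associated point of the image of $\theta$. Then $\depth\OO_{Z,z}=0$, so \eqref{depth} shows that $z\notin Z_j$ for $j\ne0$. At $\sigma^{-i}(z)$, therefore, $\theta_i$ is nonzero and all the other $\theta_j$ vanish.
\end{proof}

\section{Generic flatness and point modules}\label{sec-flat}

With Theorem~\ref{ample} and Lemma~\ref{geom} in hand, the arguments of \cite[Sections~9 and~10]{KRS} carry over. For a nonempty open affine $U\subset X$, put $\R(U)=\bigoplus_n(\I_n\otimes\LL_n)(U)$.

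\begin{theorem}\label{flat}
Under Assumptions~\ref{ass}, $\R(U)$ is a finitely generated $R\otimes_k\OO(U)$-module, and $\R(U)_n$ is not flat over $\OO(U)$ for $n\gg0$. Consequently $R$ is not strongly noetherian.
\end{theorem}

\begin{proof}
By Theorem~\ref{ample}, $R_{\ge n}\otimes\OO(U)$ maps onto $\R(U)_{\ge n}$ for $n\gg0$, and $R_{\geq n}$ is a finitely generated right ideal. This gives finite generation. By Lemma~\ref{geom}(2), $U$ meets some $Z_i$ with $i\geq0$. At a point of the intersection, $\I_n$ is not principal for $n>i$, hence not flat.

As $U$ is arbitrary, no localization $\R(U)[f^{-1}]$ with $f\neq0$ is flat. But if $R$ were strongly noetherian, some such localization would be flat by \cite[Theorem~0.1]{ASZ}.
\end{proof}

Now let $R$ be generated in degree one. For a commutative noetherian $k$-algebra $C$, a \emph{point module} over $C$ is a graded quotient of $R\otimes_kC$ whose components are projective of rank one over $C$. For point modules in $\qgr R$, this is required only in large degree, and modules with isomorphic tails are identified. A scheme \emph{parametrizes} such modules if it represents the resulting functor on noetherian algebras.

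\begin{theorem}
Under Assumptions~\ref{ass}, let $R$ be generated in degree one. Then the simple objects of $\qgr R$ are the images of the point modules over $k$. No scheme locally of finite type parametrizes the point modules, in either sense.
\end{theorem}

\begin{proof}
The image of a point module is simple. Conversely, given a closed point $x$, take a curve through $x$ that is contained in no $Z_i$ passing through $x$. Let $(V,\mathfrak n)$ be the local ring of its normalization at a point over $x$. The spaces $\I_nV/\mathfrak n\I_nV$ form a quotient of $\OO_X\fr0$ with image $\widetilde x$. The induced map from $R$ to these one-dimensional spaces is onto in large degree, hence in every degree. Its image is the required point module.

Next choose a closed point $p\notin\bigcup_{i\ge0}Z_i$; a high iterate of any closed point will do. For large $n$, some element of $R_n=R_jR_{n-j}$ is nonzero at $p$, so the same is true of every $R_j$. Thus $\R(U)\otimes\OO_{X,p}$ is a point module over $\OO_{X,p}$, for any affine $U\ni p$.

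Suppose that a scheme locally of finite type parametrized the point modules. The corresponding morphism from $\Spec\OO_{X,p}$ would extend to a neighbourhood of $p$. After shrinking $U$, we would get a point module $M$ over $\OO(U)$ such that $M$ and $\R(U)$ have isomorphic tails at $p$. These tails are finitely presented over the noetherian ring $R\otimes\OO(U)$, so they are isomorphic after shrinking $U$ again. Then $\R(U)_n$ is flat for $n\gg0$, contradicting Theorem~\ref{flat}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Examples}\label{sec-ex}

We now drop Assumptions~\ref{ass} and ask when they hold. On a smooth variety, independence is a matter of dimensions.

\begin{lemma}\label{pd}
Let $X$ be smooth and $\F_0,\dots,\F_s$ coherent. Then $\F_0\Lt\cdots\Lt\F_s$ has no higher homology if and only if $\sum_l\pd(\F_l)_x\le\dim\OO_{X,x}$ at every point $x$ lying in all the supports.
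\end{lemma}

\begin{proof}
At such a point, the tensor product of the minimal free resolutions is a minimal complex of length $\sum_l\pd(\F_l)_x$. If it is a resolution, its length is at most $\dim\OO_{X,x}$. Conversely, assume the inequalities. By induction on $\dim\OO_{X,x}$, its higher homology has finite length, and so vanishes by the acyclicity lemma of \cite{PS}.
\end{proof}

The next result controls arbitrarily many translates at once.

\begin{proposition}\label{trop}
Let $O$ be a torus and let $\sigma\in O(k)$ be generic over $k_0$. Let $W\subseteq O$ be closed, and let $\mathcal S$ be a finite family of proper closed subsets of $O$ defined over $k_0$. There is $m$ such that
\[
\dim\bigl(W\cap\sigma^{-i_1}S_1\cap\dots\cap\sigma^{-i_s}S_s\bigr)\le\dim W-\sum_l\codim S_l
\]
for all $S_l\in\mathcal S$ and all distinct integers $i_l$ with $|i_l|\ge m$. If $W=O$, one may take $m=0$. {\rm(}The empty set has dimension $-\infty$.{\rm)}
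\end{proposition}

\begin{proof}
We may assume $\dim O>0$. Let $\Lambda$ be the character group of $O$ tensored with $\mathbb Q$. The coordinates of $\sigma$ are algebraically independent over $k_0$. So $k$ has a real valuation $v$, trivial on $k_0$, such that the linear map $w:\Lambda\to\mathbb R$ given on characters by $\chi\mapsto v(\chi(\sigma))$ is injective.

For closed $V\subseteq O$, let $\Trop V\subseteq\Hom(\Lambda,\mathbb R)$ be the closure of the set of valuations of points of $V(k)$. By the Bieri--Groves theorem \cite{BG}, \cite[Chapter~3]{MS}, it is a finite union of polyhedra with rational slopes, of dimension $\dim V$. If $V$ is defined over $k_0$, it is a finite union of rational cones. Thus $\Trop W$ is covered by finitely many sets $\{y:y|_{U_0}=\lambda\}$, where $U_0\subseteq\Lambda$ is a subspace of dimension $\codim W$. Similarly, each $\Trop S_l$ is covered by finitely many $U_l^\perp$ with $\dim U_l=\codim S_l$.

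A point $y$ in the tropicalization of the intersection therefore satisfies, for one of these choices,
\begin{equation}\label{lin}
y|_{U_0}=\lambda,\qquad(y+i_lw)|_{U_l}=0\quad(1\le l\le s).
\end{equation}
It suffices to show that $U_0+\dots+U_s$ is a direct sum whenever \eqref{lin} has a solution. For then the solutions form an affine space of the required dimension.

Suppose that $\sum_{l\ge1}\alpha_l=0$ with $\alpha_l\in U_l$. Evaluating $y$ gives $w(\sum i_l\alpha_l)=0$, and so $\sum i_l\alpha_l=0$. Repeating the argument gives $\sum i_l^r\alpha_l=0$ for all $r\ge0$. As the $i_l$ are distinct, each $\alpha_l=0$. Hence $U_1+\dots+U_s$ is direct. This settles the case $W=O$.

It also gives $s\le\dim O$, so only finitely many tuples $(U_0,\lambda,U_1,\dots,U_s)$ arise. For each tuple in which $U_0$ meets $U_1\oplus\dots\oplus U_s$ nontrivially, fix $0\ne\beta=\sum\alpha_l$ in the intersection. Then \eqref{lin} gives $\lambda(\beta)=-w(\sum i_l\alpha_l)$. This determines $\sum i_l\alpha_l$, hence each $i_l\alpha_l$, and hence at least one $i_l$. Take $m$ larger than the absolute values of the finitely many integers so determined.
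\end{proof}

\begin{theorem}\label{toric}
Let $X$ be a smooth projective toric variety with torus $T$. Let $Z\subsetneq X$ be defined over $k_0$, and let $\sigma\in T(k)$ be generic over $k_0$. The following are equivalent.
\begin{enumerate}
\item $Z$ is homologically transverse to the closure of every $T$-orbit.
\item $Z$ is independent.
\item $Z$ is wandering and $\R$ is noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
For $j\geq1$, let $\Delta_j$ be the locus where $\pd\OO_Z\ge j$. It is closed and defined over $k_0$. Orbit closures are smooth, so by Lemma~\ref{pd} condition (1) is equivalent to
\begin{equation}\label{proper}
\codim(\Delta_j\cap O,\,O)\ge j\quad\text{for all $j\geq1$ and all orbits }O.
\end{equation}

(1)$\Rightarrow$(2). Let $\F$ be coherent. Let $x$ lie in the support of $\F$, in $Z_{i_1}\cap\dots\cap Z_{i_s}$, and in an orbit $O$. Put $j_0=\pd\F_x$ and $j_l=\pd(\OO_{Z_{i_l}})_x$. The locus $W\subseteq O$ where $\pd\F\ge j_0$ has dimension at most $d-j_0$. Now $O$ is a quotient torus of $T$, the image of $\sigma$ in it is generic, and
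\[
x\in W\cap\textstyle\bigcap_l\sigma^{-i_l}(\Delta_{j_l}\cap O).
\]
Only finitely many $O$, $W$ and $\Delta_j$ occur. So Proposition~\ref{trop} and \eqref{proper} give $\dim\overline{\{x\}}\le d-j_0-\sum_l j_l$ whenever the $i_l$ are distinct and all $|i_l|$ exceed a bound depending only on $\F$. Now apply Lemma~\ref{pd}.

(2)$\Rightarrow$(3) follows from Lemma~\ref{indep} and Theorem~\ref{noeth}.

(3)$\Rightarrow$(1). Let $Y$ be an orbit closure, and suppose that $y$ is an associated point of $\sTor_j(\OO_Y,\OO_Z)$ with $j\geq1$. The closed set $\{t\in T:ty\in Z\}$ is defined over the algebraic closure of $k_0$, and it is not all of $T$ because $Z$ wanders. So it contains no $\sigma^i$ with $i\ne0$. Hence $\I_n=\I^{\sigma^i}$ near $\sigma^{-i}(y)$ for $0\le i<n$. All the points $\sigma^{-i}(y)$ are therefore associated to the module with terms $\sTor_j(\OO_Y,\OO_X/\I_n)$. This module is coherent, being a submodule of $\OO_Y\fr0$ if $j=1$ and having terms $\sTor_{j-1}(\OO_Y,\I_n)$ if $j>1$. That contradicts Theorem~\ref{noeth}.
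\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
Let $G=\PGL_{d+1}$ and let $T$ be the diagonal torus. Let $V=U^-U$ be the product of the lower and upper unitriangular subgroups. The map $V\times T\to G$, $(h,t)\mapsto hth^{-1}$, is dominant, and both sides have the same dimension. So $\sigma=hth^{-1}$ with $(h,t)$ generic over $k_0$.

Multiplication $V\times T\to G$ is an open immersion, so $ht$ is generic in $G$. By Kleiman's dimension theorem for general translates \cite{Kl}, $(ht)^{-1}Z$ satisfies \eqref{proper}. Hence so does $h^{-1}Z$. This subscheme is defined over $k_0(h)$, and $t$ is generic over that field. By Theorem~\ref{toric}, $h^{-1}Z$ is independent for $t$; that is, $Z$ is independent for $\sigma$.

As $Z$ wanders, its orbit under the connected group $G$ is infinite. So $Z$ is not an isolated point of the Hilbert scheme, and the tangent space $\Hom(\I,\OO_Z)$ is nonzero. Finally, $\OO(a)$ is $\sigma$-ample for every $a\geq1$.
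\end{proof}

If the $Z_i$ are pairwise disjoint, independence is the same as critical transversality. When they meet, the latter condition can be too weak.

\begin{example}\label{lines}
There are two skew lines in $\PP^3$ and an automorphism $\sigma$ such that their union $Z$ is wandering and $\{Z_i\}$ is critically transverse, but neither $\R$ nor $R(\PP^3,Z,\OO(2),\sigma)$ is right noetherian.
\end{example}

\begin{proof}
Let $k_0$ be algebraically closed, and let $\sigma$ be generic over $k_0$ in the diagonal torus. Let $\Pi=\{u=0\}$ be a coordinate plane. Choose distinct lines $\ell,\ell'$, defined over $k_0$, that avoid the coordinate lines and meet $\Pi$ at the same point $p$. Both are independent by Theorem~\ref{toric}. By Proposition~\ref{trop}, applied with $W=O$ on each orbit, the sets $\sigma^{-i}(\ell\cup\ell')$ are pairwise disjoint. So $Z=\ell\cup\sigma^{-1}(\ell')$ is a disjoint union, it wanders, and $\{Z_i\}$ is critically transverse.

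For $1\le i<n$, the stalk of $\I_n$ at $p_i=\sigma^{-i}(p)$ is the product of the ideals of $\sigma^{-i}(\ell)$ and $\sigma^{-i}(\ell')$. In suitable linear coordinates it equals $(x,y)(x,z)$. The element $x$ is not in this ideal, but its product with the maximal ideal is. Thus $ux$ gives a nonzero element of $\I_n/u\I_n=\OO_\Pi\otimes\I_n$ that is killed by the maximal ideal. So every $p_i$ lies in $\Ass\OO_\Pi\fr0$, and $\R$ is not right noetherian.

Now consider the right ideal $K=\bigoplus_n\HH^0((\I_\Pi\cap\I_n)(2n))$ of $R$. For $n_0<i<n$, every degree $n$ element of $K_{\le n_0}R$ lies in $u\I_n$ at $p_i$. For each of the other $2n-2$ lines occurring in $\I_n$, choose a linear form that vanishes on it but not at $p_i$. The product of these forms with $ux$ lies in $K_n$, and it does not lie in $u\I_n$ at $p_i$. Hence $K$ is not finitely generated.
\end{proof}

In this example the unwanted associated points are detected by sections of $R$. We do not know whether that always happens.

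\begin{question}\label{q}
Let $Z$ be wandering of codimension at least two, and let $\LL$ be $\sigma$-ample. If $R$ is noetherian, must $Z$ be saturating?
\end{question}

For $\dim Z=0$ the answer is yes \cite[Proposition~4.14]{Si2}.

\end{document}
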